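\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{oss}[lemma]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title[Conormal orbits via Finsler polygons]{Euler-Lagrange orbits with conormal
boundary conditions via Finsler polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a Tonelli Lagrangian on a closed manifold $M$ and let $Q_0,Q_1$ be closed
submanifolds. We give a short finite-dimensional proof of Asselle's theorem on orbits of
prescribed supercritical energy that join $Q_0$ to $Q_1$ with conormal boundary conditions.
Once a cyclic variable is added, these orbits are found as critical points of an explicit
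function of Finsler geodesic polygons in $M\times\R$. The same function yields orbits for
almost every energy in a low range. We also correct two clauses of the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold, let $L:TM\to\R$ be a Tonelli Lagrangian
with energy $E$ and dual Hamiltonian $H$, and let $Q_0,Q_1\subseteq M$ be non-empty closed
connected submanifolds. A \emph{connecting orbit} is a solution $\gamma:[0,T]\to M$ of the
Euler-Lagrange equation that runs from $Q_0$ to $Q_1$ and whose momentum
$d_vL(\gamma,\dot\gamma)$ annihilates $TQ_0$ at time $0$ and $TQ_1$ at time $T$.

\begin{question}
Which energy levels carry a connecting orbit?
\end{question}

Asselle \cite{Ass16} studied this question by means of the free-time action
$$\A_k(\gamma)=\int_0^T\big[L(\gamma,\dot\gamma)+k\big]\,dt,$$
whose critical points are the connecting orbits with energy $k$. Its domain $\mathcal M_Q$
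consists of the pairs $(x,T)$, where $x:[0,1]\to M$ is an $H^1$-path from $Q_0$ to $Q_1$ and
$T>0$; such a pair stands for $\gamma(t)=x(t/T)$. We keep his convention that $L$ is
quadratic at infinity. Thus $\A_k$ is finite and continuous, and $L\geq a|v|^2-b$ with $a>0$.

Let $G$ be the normal subgroup of $\pi_1(M)$ generated by the images of $\pi_1(Q_0)$ and
$\pi_1(Q_1)$, and let $H'$ be the lift of $H$ to the cover $M'=\widetilde M/G$. The Ma\~n\'e
critical value of the pair is
$$c(L;Q_0,Q_1):=\inf_{u\in C^\infty(M')}\ \sup_{q\in M'}H'(q,d_qu).$$
To a connected component $\NN$ of $\mathcal M_Q$ we attach the two values
$$c_\NN:=\inf\Big\{k\ \Big|\ \inf_\NN\A_k>-\infty\Big\},\qquad
k_\NN:=\sup\Big\{k\ \Big|\ \inf_\NN\A_k<0\Big\}.$$
Since $\A_k$ increases with $k$, we have $c_\NN\leq k_\NN\leq-\min L$.

Let $Z\subseteq Q_0\cap Q_1$ be the compact set of points whose constant paths lie in $\NN$.
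We write $Z$ also for the set of these paths. The component $\NN$ has the \emph{retraction
property} if $Z$ is a strong deformation retract of one of its neighborhoods in $\NN$. For a
homotopy class $\HH$ of maps $(D^l,S^{l-1})\to(\NN,Z)$ we set
$$m_k(\HH):=\inf_{h\in\HH}\ \max_{D^l}\ \A_k\circ h .$$
We allow $l=0$, in which case $\HH=\NN$ and $m_k(\HH)=\inf_\NN\A_k$.

Our purpose is to give a simple proof of the main theorem of \cite{Ass16}, Theorem~1 there,
in the following slightly stronger form.

\begin{teo}\label{high}
Every connected component $\NN$ of $\mathcal M_Q$ satisfies $c_\NN\leq c(L;Q_0,Q_1)$. Moreover:
\begin{enumerate}
\item If $Z=\emptyset$, then for every $k>c_\NN$ the infimum of $\A_k|_\NN$ is attained at a
connecting orbit with energy $k$.
\item Suppose that $Z\neq\emptyset$.
\begin{enumerate}
\item The conclusion of {\rm(1)} holds for every $k\in(c_\NN,k_\NN)$.
\item Let $\NN$ have the retraction property and let $\HH$ be the class of a non-trivial
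element of $\pi_l(\NN,Z)$, $l\geq1$. Then for every $k>k_\NN$ there is a connecting orbit in
$\NN$ with energy $k$ and action $m_k(\HH)>0$.
\item If $Z$ is not connected, the conclusion of {\rm(b)} holds for the class $\HH$ of any
path in $\NN$ joining two different components of $Z$.
\end{enumerate}
\end{enumerate}
\end{teo}

\begin{oss}\label{corrections}
In \cite{Ass16} the minimizers are obtained for $k>c(L;Q_0,Q_1)$, and {\rm(c)} requires an
isolated component of the intersection. Two clauses of the statement printed there are false
as they stand (see Section~\ref{examples}), so we do not prove them.

First, {\rm(c)} is stated with $Q_0\cap Q_1$ in place of $Z$. Its proof assumes that $\NN$
contains all constant paths, and then the two sets agree.

Second, the statement includes the inequality $k_\NN\geq c(L;Q_0,Q_1)$, which can fail. Our
proof does not use it, and gives {\rm(b)} and {\rm(c)} for all $k>k_\NN$ in any case.
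\end{oss}

The proof in \cite{Ass16} follows the method of Contreras \cite{Con06} and Abbondandolo
\cite{Abb13}. It rests on the regularity theory of $\A_k$ on a Hilbert manifold, on a
compactness theorem for Palais-Smale sequences, and on a study of the gradient lines and
Palais-Smale sequences along which $T\to0$. We need none of these. We add a variable $y$ with
kinetic energy $\frac12\dot y^2$. One high energy level of the enlarged system is a Finsler
geodesic flow on $M\times\R$, and the energy $k$ is selected by prescribing the momentum of $y$.
This leads to the function
$$f(z_0,\dots,z_n)=\Big(n\sum_{i=1}^n d(z_{i-1},z_i)^2\Big)^{1/2}-\lambda\,y(z_n)$$
of finitely many points, where $d$ is the Finsler distance and $\lambda$ is the prescribed
momentum. Duration is no longer a variable, and the relevant sublevel sets of $f$ are compact.
The analytic input is the local theory of shortest geodesics.

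The same function also works at low energies.

\begin{teo}\label{low}
Let $\Omega$ be a connected component of $Z$ and $e_\Omega:=\max_{q\in\Omega}H(q,0)$. For
almost every $k\in(e_\Omega,k_\NN)$, the component $\NN$ contains a connecting orbit with
energy $k$.
\end{teo}

\begin{oss}
Theorem~3 of \cite{Ass16} asserts this for almost every $k\in(k_\Omega,c(L;Q_0,Q_1))$, without
specifying the component. If $d_{vv}L\geq2a$, then $H(q,0)\leq E(q,0)+|d_vL(q,0)|^2/4a$, so the
value $k_\Omega$ defined there is at least $e_\Omega$ whenever that interval is non-empty. Hence
Theorem~\ref{low} contains that result when $k_\NN\geq c(L;Q_0,Q_1)$, an inequality on which
its proof relies. When the inequality fails, Theorem~\ref{low} says nothing about the energies
between $k_\NN$ and $c(L;Q_0,Q_1)$.
\end{oss}

The ingredients of our argument are classical. The Finsler description of high energy levels
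is the Jacobi-Maupertuis principle, in the form given in \cite{CIPP98}. Trading a cyclic variable
for its momentum is Routh's procedure, which Mestdag \cite{Mes16} has related to that
description. Broken geodesics go back to Morse, see \cite[\S16]{Mil63}, and the minimax
argument to Lusternik and Fet \cite{FL51}. Theorem~\ref{low} uses Struwe's monotonicity
argument \cite{Str90}, as does \cite{Ass16}. The closest earlier construction is the discrete
free-period action of Asselle and Mazzucchelli \cite{AM19}, which is built from broken
Euler-Lagrange orbits in $M$ and serves to study periodic orbits. What we add is the passage
to $M\times\R$, where a single Finsler metric handles all energies below a given bound. For
Floer-theoretic results on related chord problems see \cite{BCS24,Rod25}.

The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{discrete} constructs $f$ and compares it with $\A_k$.
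\item Section~\ref{critical} contains the two estimates that involve $c_\NN$.
\item Section~\ref{sechigh} completes the proof of Theorem~\ref{high}.
\item Section~\ref{seclow} proves Theorem~\ref{low}.
\item Section~\ref{examples} justifies Remark~\ref{corrections}.
\end{itemize}

\section{The discrete action functional}\label{discrete}

Given $k\in\R$, fix $\kappa$ larger than both $k$ and $\max_qH(q,0)$, and put
$$\lambda:=\sqrt{2(\kappa-k)}.$$

\noindent\textbf{A Finsler metric on $M\times\R$.} On $X:=M\times\R$, with points $(q,y)$ and
covectors $\xi=(p,\eta)$, consider the dual pair
$$\hat L=L(q,\dot q)+\tfrac12\dot y^2,\qquad \hat H=H(q,p)+\tfrac12\eta^2 .$$
Each fiber of $\{\hat H\leq\kappa\}$ is a compact convex body with positively curved boundary
and with the origin in its interior. Its support function
$$F(w):=\max\{\xi(w)\mid\hat H(\xi)\leq\kappa\}$$
is therefore a Finsler metric on $X$, in general not reversible. It does not depend on $k$, and
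it is invariant under translations in $y$. We write $\ell$ for its length and $d$ for its distance.

Let $\Sigma\subseteq TX$ be the level $\kappa$ of the energy of $\hat L$. It meets every ray of
$TX$ exactly once. Fenchel's inequality gives $F\leq\hat L+\kappa$, with equality on $\Sigma$,
so these two functions have the same first derivatives on $\Sigma$. Hence a geodesic of $F$,
parametrized with velocity in $\Sigma$, is an orbit of $\hat L$, and its momentum
$d_vF=d_v\hat L$ lies in $\{\hat H=\kappa\}$. Completing the square, we obtain
\begin{equation}\label{key}
F(\dot q,\dot y)-\lambda\dot y\ \leq\ L(q,\dot q)+k+\tfrac12(\dot y-\lambda)^2,
\qquad\text{with equality on }\Sigma .
\end{equation}

The metric $F$ descends to the closed manifold $M\times S^1$, so the following standard fact
applies \cite[\S5.3, \S6.3]{BCS00}. \emph{There is $\rho>0$ such that any $z,z'\in X$ with
$d(z,z')<\rho$ are joined by a unique shortest geodesic $[0,1]\to X$. Its initial velocity
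depends continuously on $(z,z')$, and smoothly where $z\neq z'$.}

By the first variation formula, the differential of $d$ on $\{0<d<\rho\}$ is $(-\xi^-,\xi^+)$,
where $\xi^-$ and $\xi^+$ are the initial and final momenta of this geodesic. These are
bounded, so $d^2$ is $C^1$ on $\{d<\rho\}$, with zero differential on the diagonal.

\medskip
\noindent\textbf{Polygons.} For $n\geq2$ let $P$ be the manifold of tuples $z=(z_0,\dots,z_n)$
of points $z_i=(q_i,y_i)\in X$ with
$$z_0\in Q_0\times\{0\},\qquad z_n\in Q_1\times\R,\qquad d_i:=d(z_{i-1},z_i)<\rho .$$
We view $z$ as a geodesic polygon, of length $\ell(z)=\sum d_i$, and define
$$r(z):=\Big(n\sum_{i=1}^nd_i^2\Big)^{1/2}\geq\ell(z),\qquad f(z):=r(z)-\lambda y_n .$$
The function $f$ is continuous on $P$ and $C^1$ on $\{r>0\}$. It vanishes on the set $\{r=0\}$
of constant polygons. Since $d_i\leq r/\sqrt n$,
\begin{equation}\label{compact}
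\{r\leq R\}\subseteq P\ \text{ is compact whenever }R<\rho\sqrt n .
\end{equation}

A polygon $z$ determines a path in $M$ as follows. Run through its sides with velocity in
$\Sigma$, which takes a time $\tau(z)\geq0$, project to $M$, and then rest at $q_n$ for a time
$\sigma\geq0$. If $\tau(z)+\sigma>0$, the result is an element $\Pi_\sigma(z)\in\mathcal M_Q$.
It depends continuously on $(\sigma,z)$ by dominated convergence, because the durations of the
sides are continuous in $z$, and the velocities are bounded and vary continuously on each
non-degenerate side. The equality case of \eqref{key} gives the first of the estimates
\begin{equation}\label{down}
\A_k(\Pi_\sigma z)\leq\ell(z)-\lambda y_n+C\sigma\leq f(z)+C\sigma,\qquad \ell(z)\leq C\tau(z),
\end{equation}
where $C>0$ is an upper bound for $L(q,0)+k$ and for $F|_\Sigma$. The set
$P_\NN:=\Pi_1^{-1}(\NN)$ is open and closed in $P$.

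\begin{lemma}\label{crit}
If $z\in P_\NN\cap\{r>0\}$ is a critical point of $f$, then $\Pi_0(z)\in\NN$ is a connecting
orbit with energy $k$ and action $f(z)$.
\end{lemma}

\begin{proof}
Let $\xi_i^\pm$ be the momenta at the ends of the $i$-th side. Varying an interior vertex $z_i$
gives $d_i\xi_i^+=d_{i+1}\xi_{i+1}^-$, where a degenerate side contributes zero. Every ray of
$T^*X$ meets $\{\hat H=\kappa\}$ exactly once. Hence all $d_i$ equal $r/n>0$, and
$\xi_i^+=\xi_{i+1}^-$. So $\ell(z)=r(z)$, and $z$ is an unbroken orbit of $\hat L$ with energy
$\kappa$. Its projection is an orbit of $L$, and $\dot y=\eta$ is constant along it.

Varying $z_0$ and $z_n$ now shows that $\xi_1^-$ annihilates $TQ_0$, and that
$\xi_n^+-\lambda\,dy$ annihilates $T(Q_1\times\R)$. These are the conormal conditions together
with $\dot y\equiv\lambda$. The projection therefore has energy $\kappa-\frac12\lambda^2=k$, and
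by \eqref{key} its action is $\ell(z)-\lambda y_n=f(z)$.
\end{proof}

\begin{lemma}\label{push}
Let $K\subseteq\{r>0\}$ be a compact set without critical points of $f$. There is a flow on
$P$, supported in any prescribed neighborhood of $K$, whose time-one map $\phi$ satisfies
$f\circ\phi\leq f$ on $P$ and $f\circ\phi<f$ on $K$.
\end{lemma}

\begin{proof}
A partition of unity gives a smooth vector field $V$, compactly supported in $\{r>0\}$ and in
the given neighborhood, with $df(V)\leq0$ everywhere and $df(V)<0$ on $K$. Take its flow.
\end{proof}

\noindent\textbf{Inscribed polygons.} The \emph{graph} of $\gamma=(x,T)\in\mathcal M_Q$ is the
curve $\hat\gamma(t):=(\gamma(t),\lambda t)$. If $\ell(\hat\gamma)<n\rho$, let $I(\gamma)\in P$
be the polygon whose vertices divide $\hat\gamma$ into $n$ arcs of equal length. Arc length is
strictly increasing along $\hat\gamma$ and depends continuously on $\gamma$, so the division
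times and $I(\gamma)$ depend continuously on $\gamma$. From $d_i\leq\ell(\hat\gamma)/n$ and
\eqref{key} we get
\begin{equation}\label{up}
r(I\gamma)\leq\ell(\hat\gamma)\leq\A_k(\gamma)+\lambda^2T,\qquad\text{hence}\qquad
f(I\gamma)\leq\A_k(\gamma).
\end{equation}
If $\gamma$ is constant and $T$ shrinks to $0$, then $I(\gamma)$ converges to a constant
polygon, which we take as the value of $I$ for $T=0$. Given $h:(D^l,S^{l-1})\to(\NN,Z)$, let
$\bar h$ be obtained by attaching a collar to $D^l$ on which the durations of the boundary
paths shrink linearly to $0$. Then $I\circ\bar h$ sends the boundary sphere into $\{r=0\}$.

\begin{lemma}\label{homotopy}
Let $R>0$ and let $n$ be sufficiently large in terms of $R$. If all paths of $h$ have graphs of
length at most $R$, then $\Pi_1\circ I\circ\bar h$ is homotopic to $h$ as a map into $(\NN,Z)$.
\end{lemma}

\begin{proof}
Durations do not affect homotopy classes, so we regard all paths as defined on $[0,1]$. Each of
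$\bar h(\zeta)$ and $\Pi_1I\bar h(\zeta)$ consists of $n$ arcs, whose break times are continuous
in $\zeta$. Corresponding arcs have the same endpoints and have length $O(R/n)$. Precompose each
path with the piecewise linear map sending $i/n$ to its $i$-th break time; this map is linearly
homotopic to the identity. The two families are now uniformly $O(R/n)$-close, so they are
homotopic along the shortest Riemannian geodesics between corresponding points. These
homotopies fix the endpoints of all paths and are stationary on the boundary sphere.

So far the homotopy runs through continuous paths. To make it continuous in $H^1$, replace all
its paths by Riemannian geodesic polygons over one fine subdivision of $[0,1]$, and join its two
ends to the original families by the same pointwise interpolation.
\end{proof}

\section{The critical value $c_\NN$}\label{critical}

\begin{lemma}\label{mane}
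We have $c_\NN\leq c(L;Q_0,Q_1)$.
\end{lemma}

\begin{proof}
Let $k>c(L;Q_0,Q_1)$ and choose $u\in C^\infty(M')$ with $H'(q,d_qu)\leq k$. By Fenchel's
inequality, $\A_k(\gamma)\geq u(\tilde\gamma(T))-u(\tilde\gamma(0))$ for any lift $\tilde\gamma$
of $\gamma$ to $M'$. By the definition of $G$, each component of the preimage of $Q_i$ is a
compact copy of $Q_i$. By homotopy lifting, all paths in $\NN$ have lifts that start on one
fixed such component and end on one fixed such component. As $u$ is bounded on both, $\A_k$ is
bounded from below on $\NN$.
\end{proof}

\begin{lemma}\label{coercive}
Let $k>c_\NN$. There are $\epsilon>0$ and $\beta\in\R$, independent of $n$, such that
$$\A_k\geq\epsilon T+\beta\ \text{ on }\NN,\qquad f\geq\epsilon r+\beta\ \text{ on }P_\NN .$$
\end{lemma}

\begin{proof}
Pick $k'\in(c_\NN,k)$ and put $\beta:=\inf_\NN\A_{k'}$ and
$\epsilon:=\min\{1,\,k-k',\,(k-k')/C\}$. On $\NN$ we have
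$\A_k=\A_{k'}+(k-k')T\geq\beta+(k-k')T$. Apply this to $\Pi_\sigma(z)$ and let $\sigma\to0$.
By \eqref{down},
$$\ell(z)-\lambda y_n\geq\beta+(k-k')\tau(z)\geq\beta+\epsilon\,\ell(z).$$
Now add the inequality $r-\ell\geq\epsilon(r-\ell)$.
\end{proof}

\section{Existence at high energies}\label{sechigh}

Minimizers and minimax orbits come from a single statement.

\begin{prop}\label{main}
Let $k>c_\NN$ and let $\HH$ be a homotopy class of maps $(D^l,S^{l-1})\to(\NN,Z)$, $l\geq0$.
If $m:=m_k(\HH)\neq0$, or if $Z=\emptyset$, then $\NN$ contains a connecting orbit with energy
$k$ and action $m$.
\end{prop}

\begin{proof}
By Lemma~\ref{coercive}, $m$ is finite. By the same lemma and \eqref{up}, there is $R$,
independent of $n$, that bounds the lengths of the graphs on $\NN\cap\{\A_k\leq m+1\}$ and the
function $r$ on $P_\NN\cap\{f\leq m+1\}$. Fix $n$ so large that Lemma~\ref{homotopy} applies
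and, by \eqref{compact}, the latter set is compact.

Let $\mathcal G$ be the set of maps $g:(D^l,S^{l-1})\to(P_\NN,\{r=0\})$ with
$\Pi_1\circ g\in\HH$. For such $g$ we have $\Pi_\sigma\circ g\in\HH$ for all $\sigma>0$, so
\eqref{down} gives
$$\max f\circ g\geq m\qquad\text{for all }g\in\mathcal G.$$
Choose $h_j\in\HH$ with $\max\A_k\circ h_j\leq m+1/j$. Attaching the collar does not raise this
maximum: the action of a constant path is proportional to its duration, and it is non-negative
because $\A_k$ is bounded from below on $\NN$. By Lemma~\ref{homotopy} and \eqref{up}, the maps
$g_j:=I\circ\bar h_j$ belong to $\mathcal G$ and satisfy $\max f\circ g_j\leq m+1/j$.

The set $K:=P_\NN\cap\{f=m\}$ is compact, and by hypothesis it contains no constant polygon.
Suppose that it contains no critical point, and take $\phi$ from Lemma~\ref{push}, with support
in $\{r>0\}$. Then $\phi\circ g_j\in\mathcal G$, so some $z^j$ in the image of $g_j$ satisfies
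$$m\leq f(\phi(z^j))\leq f(z^j)\leq m+1/j .$$
A subsequence converges to a point $z\in K$ with $f(\phi(z))=f(z)$, a contradiction. Thus $K$
contains a critical point, and Lemma~\ref{crit} gives the orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{high}]
The first assertion is Lemma~\ref{mane}. Statements (1) and (2a) are the case $l=0$ of
Proposition~\ref{main}, since $\inf_\NN\A_k<0$ for $k<k_\NN$.

For (2b) and (2c) it remains to show that $m_k(\HH)>0$ when $k>k_\NN$. Pick $k'\in(k_\NN,k)$.
On $\NN$ we have $\A_{k'}\geq0$, and therefore
$$(k-k')T\leq\A_k(x,T),\qquad a\|x'\|_{L^2}^2\leq T\,\A_k(x,T)+|b-k|\,T^2 .$$
So $\|x'\|_{L^2}$ is at most a constant times $\A_k(x,T)$. If $m_k(\HH)=0$, then $\HH$ contains
maps on which $\|x'\|_{L^2}$ is uniformly as small as we like, and we may reset their durations
to $1$. Any sequence $(x_j,1)\in\NN$ with $\|x_j'\|_{L^2}\to0$ has a subsequence converging to
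a constant path in $\NN$. Hence every neighborhood $\mathcal U$ of $Z$ in $\NN$ contains the
image of a map in $\HH$.

In case (b), take a neighborhood $\mathcal U$ that deformation retracts onto $Z$. Then $\HH$
contains a map into $Z$, contrary to its non-triviality.

In case (c), recall that two components of the compact set $Z$ can be separated by a partition
of $Z$ into two compact sets. Let $U_0,U_1\subseteq M$ be disjoint open neighborhoods of these
sets, and take $\mathcal U=\{(x,T)\in\NN\mid x(0)\in U_0\cup U_1\}$. No path in $\mathcal U$
joins the two components, which is again a contradiction.
\end{proof}

\section{Existence at low energies}\label{seclow}

\begin{proof}[Proof of Theorem~\ref{low}]
It suffices to treat a compact interval $[k_0,k_1]\subseteq(e_\Omega,k_\NN)$. We use one
$\kappa$ for the whole interval, so that $P$ and $r$ do not depend on $k$. The parameter
$\mu:=1/\lambda$ is an increasing diffeomorphism from $[k_0,k_1]$ onto an interval
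$[\mu_0,\mu_1]$, and
$$f_\mu:=f/\lambda=\mu r-y_n$$
is non-decreasing in $\mu$.

Join a constant path in $\Omega$, within $\NN$, to a path with $\A_{k_1}<0$. Attach a collar at
the constant end and apply $I$ with $k=k_1$. By \eqref{up}, for all large $n$ we obtain a path
in $P_\NN$ from a constant polygon to a polygon $z^*$ with $f_{\mu_1}(z^*)<0$. Along this path
$y_n\geq0$ and $r\leq R$, where $R$ does not depend on $n$. Let $\Gamma$ be the set of paths in
$P_\NN$ with the same two ends. The function
$$m_n(\mu):=\inf_{g\in\Gamma}\ \max f_\mu\circ g$$
is non-decreasing and takes values in $[0,\mu_1R]$.

\smallskip
\emph{Step 1: $m_n(\mu)>0$.} As a component of the compact set $Q_0\cap Q_1$, the set $\Omega$
has arbitrarily small neighborhoods in $Q_0\cap Q_1$ that are both open and closed. So it has an
open neighborhood $U\subseteq M$ with $\partial U\cap Q_0\cap Q_1=\emptyset$ and with
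$H(q,0)<k_0$ on a compact neighborhood $W$ of $\overline U$. Over $W$ we have
$\hat H(\lambda\,dy)<\kappa$, and hence $\lambda\,dy\leq(1-\epsilon)F$ for some $\epsilon\in(0,1)$.

For small $\delta>0$, a polygon with $r\leq\delta$ has $q_0\notin\partial U$, because
$Q_0\cap\partial U$ is at positive distance from $Q_1$. If moreover $q_0\in U$, then the polygon
lies over $W$, so $f_\mu\geq\mu\epsilon r$. Along any $g\in\Gamma$ this inequality thus holds
until $r$ first reaches $\delta$. Since $f_\mu(z^*)<0$, the value $\delta$ is reached, and
$m_n(\mu)\geq\mu\epsilon\delta$.

\smallskip
\emph{Step 2: if $\mu\in(\mu_0,\mu_1)$ and $m_n'(\mu)<R_n:=\frac12\rho\sqrt n$, then $\NN$
contains a connecting orbit with the corresponding energy.} Put $m:=m_n(\mu)$. The set
$K:=P_\NN\cap\{f_\mu=m,\ r\leq R_n\}$ is compact by \eqref{compact}. Suppose that it contains no
critical point, and take $\phi$ from Lemma~\ref{push}, with support in $\{f_\mu>0\}$, so that
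$\phi$ preserves $\Gamma$. By the assumption on $m_n'(\mu)$ there are $\delta_j\downarrow0$ and
$g_j\in\Gamma$ with $\max f_{\mu+\delta_j}\circ g_j\leq m+\delta_jR_n$. Some $z^j$ on $g_j$ then
satisfies
$$m\leq f_\mu(\phi(z^j))\leq f_\mu(z^j)\leq m+\delta_j\big(R_n-r(z^j)\big).$$
Thus $r(z^j)\leq R_n$, and a subsequence converges to a point $z\in K$ with
$f_\mu(\phi(z))=f_\mu(z)$. This is a contradiction, so Lemma~\ref{crit} applies.

\smallskip
\emph{Step 3.} The monotone function $m_n$ is differentiable almost everywhere, and
$\int m_n'\leq\mu_1R$. The parameters not covered by Step 2 therefore form a set of measure at
most $\mu_1R/R_n$. This bound tends to zero as $n\to\infty$.
\end{proof}

\section{Counterexamples}\label{examples}

\noindent\textbf{Statement (2c) needs $Z$.} On the flat torus $\R^2/\Z^2$ take
$L=\frac12|v|^2$, and let $Q_0,Q_1$ be the closed geodesics through the origin with slopes $1$
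and $-1$. They meet in exactly two points, and $k_\NN=0$ for each component $\NN$ that contains
a constant path. No non-constant geodesic is orthogonal to both, so there is no connecting orbit
with positive energy.

\medskip
\noindent\textbf{The inequality $k_\NN\geq c(L;Q_0,Q_1)$ can fail.} Let $M$ be the quotient of
Euclidean $\R^3$ by the group generated by $\Z^3$ and the screw motion
$$(x_1,x_2,x_3)\longmapsto(x_1+\tfrac12,-x_2,-x_3).$$
Take $L=\frac12|v|^2+v_1$, so that $H=\frac12|p-dx_1|^2$. Let $Q_0=Q_1$ be the embedded circle
covered by the line $\{(s,s,\frac14)\mid s\in\R\}$.

The group $G$ contains the translation by $(1,1,0)$ and its conjugate, the translation by
$(1,-1,0)$. So every $u\in C^\infty(M')$ is periodic in $x_1$, and $\partial u/\partial x_1$
vanishes somewhere. This gives $c(L;Q_0,Q_1)\geq\frac12$.

On the other hand, a path $\gamma$ in the component $\NN$ of the constant paths lifts to a path
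with both ends on the line. If $x_1$ changes by $s$ along the lift, its Euclidean length is at
least $\sqrt2\,|s|$. Hence
$$\A_k(\gamma)\geq\sqrt{2k}\,\sqrt2\,|s|-|s|\geq0\qquad\text{for }k\geq\tfrac14,$$
and $k_\NN\leq\frac14$. In particular $\A_k$ can be bounded from below on a component although
$k<c(L;Q_0,Q_1)$, contrary to \cite[Lemma~3.4]{Ass16}.

\end{document}
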